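\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\codeg}{\operatorname{codeg}}
\newcommand{\coef}[2]{\left\langle #2 \right\rangle_{#1}}

\begin{document}

\title{A short proof of the polynomiality of tropical refined invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brugall\'e and Jaramillo Puentes proved that, in fixed genus, each coefficient of small codegree of the tropical refined invariant of a Hirzebruch surface is a polynomial in the Newton polygon, and they determined its degrees. We give a short proof of their theorem. After an expansion of the refined multiplicity, a coefficient becomes a signed count of floor diagrams, and this count is an explicit sum of products of binomial coefficients. The proof applies on a larger domain than the original one, which no longer depends on the genus. It also covers the projective plane and the weighted projective planes $\mathbb CP^2(1,1,n)$.
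\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results}
For integers $a\ge 1$ and $b,n\ge 0$ with $b+n\ge 1$, let $\Delta_{a,b,n}$ be the convex hull of the points $(0,0)$, $(0,a)$, $(b,a)$ and $(an+b,0)$. The number of its interior lattice points is
\[
\iota=\sum_{k=1}^{a-1}(b+kn-1)=(a-1)(b-1)+n\binom a2 .
\]
The \emph{tropical refined invariant} $G_{\Delta_{a,b,n}}(g)$ counts irreducible tropical curves of genus $g$ with this Newton polygon through a generic configuration of points, with the multiplicities of Block and G\"ottsche \cite{BG16b}. By a theorem of Itenberg and Mikhalkin \cite{IM13}, the count is independent of the points. It is a Laurent polynomial in $q$, of degree $\iota-g$ if $g\le\iota$ and zero otherwise. We write $\coef{i}{G_{\Delta_{a,b,n}}(g)}$ for its coefficient of \emph{codegree} $i$, that is, the coefficient of $q^{\iota-g-i}$.

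\begin{thm}\label{thm:main}
Let $i,g\in\Z_{\ge0}$. There is a polynomial $P_{i,g}\in\Q[a,b,n]$ such that
\[
\coef{i}{G_{\Delta_{a,b,n}}(g)}=P_{i,g}(a,b,n)
\qquad\text{whenever}\qquad
\left\{\begin{array}{l} a>i\\ b>i\\ n\ge 0.\end{array}\right.
\]
Its degrees in $a$, $b$ and $n$ are $i+2g$, $i+g$ and $i+g$ respectively. The polynomial $P_{i,g}(a,b,0)$ has degree $i+g$ both in $a$ and in $b$.
\end{thm}

The main theorem of Brugall\'e and Jaramillo Puentes \cite[Theorem 1.1]{BJP22} is the same statement, with the same degrees, on the smaller domain
\[
n\ge 1,\qquad b>i,\qquad b+n>(g+2)i+g,\qquad a\ge i+2g+2 .
\]
Theorem \ref{thm:main} also contains their result for $n=0$, namely \cite[Theorem 1.2]{BJP22}. One more inequality lets us treat small values of $b$.

\begin{thm}\label{thm:fixed}
Let $i,g,b\in\Z_{\ge0}$ and $n\in\Z_{>0}$ be fixed. On the set of integers $a\ge i+2$, the function $a\mapsto\coef{i}{G_{\Delta_{a,b,n}}(g)}$ is a polynomial of degree $i+2g$.
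\end{thm}

For $b=0$ this is \cite[Theorem 1.3]{BJP22}, where the threshold is $a\ge i+2g+2$. We do not consider the results of \cite{BJP22} on the additional parameter $s$ of the G\"ottsche--Schroeter invariants.

\begin{exa}
We find in Example \ref{exa:small} that $P_{1,0}=(n+2)a+2b+2$. If $a=1$, or if $b=1$ and $n=0$, then $G_{\Delta_{a,b,n}}(0)=1$ and the coefficient of codegree $1$ is $0$. So, in general, neither $a>i$ nor $b>i$ can be replaced by a weak inequality in Theorem \ref{thm:main}.
\end{exa}

\subsection{Connection to earlier work}
Floor diagrams are due to Brugall\'e and Mikhalkin \cite{BrM07,BrM08}. Fomin and Mikhalkin \cite{FM10} used them to show that the number of plane curves with a fixed number of nodes is eventually a polynomial in the degree. They cut a diagram into \emph{templates} of bounded size and sum over the positions of the templates. This method was extended to other toric surfaces by Ardila and Block \cite{AB13} and to refined counts by Block and G\"ottsche \cite{BG16b}. Block, Colley and Kennedy \cite{BCK14} recast it in terms of long-edge graphs.

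Brugall\'e and Jaramillo Puentes \cite{BJP22} adapted the method to fixed genus. As far as we know, theirs is the only previous proof of polynomiality for all $i$ and $g$. Later work gives closed formulas in special cases, for a larger class of polygons. M\'evel \cite{Mev24} treats $g=0$, and Blomme and M\'evel \cite{BM25} treat the cases $g\le1$ and $i\le 1$.

We borrow the following ideas. Deleting the featureless parts of a diagram and summing over the positions of what remains is the idea of \cite{FM10}, also followed in \cite{BJP22}. Lemma \ref{lem:codeg} is the analogue of the cogenus formula for templates in \cite{FM10}, and for layered diagrams it agrees with the codegree of templates in \cite[Section 5.1]{BJP22}. Clearing the denominators of the quantum integers, and viewing a marked diagram as a list, are both done in \cite{BM25}. An expansion of a product followed by a count of compositions is used for abelian surfaces in \cite{BM26}. The diagrams of Lemma \ref{lem:lower} are close to those used for the same purpose in \cite[Section 5.2]{BJP22}.

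\subsection{Method and outline of the paper}
The proof in \cite{BJP22} has three main parts. Moves on floor diagrams show that a diagram of small codegree is layered and splits into templates. The coefficients of products of quantum integers are then studied, and the weightings of the templates are partitioned into classes on which these coefficients are constant. Finally one sums over positions. The case $b=0$ requires a further type of template.

Here only the last part remains. We order the floors by the marking, so that the codegree is just the total weight of edges passing by floors, and we cut at the floors that no edge passes by. No structure theorem is needed for this. We also expand the numerators of the quantum integers before counting anything. Each edge then either has a bounded weight or contributes the factor $1$, and the edges of the second kind are counted by binomial coefficients. The outcome is a single formula, Proposition \ref{prop:formula}, from which both theorems follow. The exact degrees come from positivity.

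Section \ref{sec:floor} recalls the floor diagram formula, Theorem \ref{thm:fd}. It is also the starting point of \cite{BJP22}. Apart from the symmetry of the tropical count in the two coordinates, needed only for one degree when $n=0$, it is our only input. Section \ref{sec:codeg} turns the coefficients into signed counts, and Section \ref{sec:poly} evaluates these counts.

\section{Floor diagrams}\label{sec:floor}

\subsection{Refined invariants via floor diagrams}
Our oriented graphs may have multiple edges. Besides \emph{bounded} edges, which join two vertices, they have \emph{ends}, which are attached to a single vertex. An end is a \emph{source} if it enters its vertex and a \emph{sink} if it leaves it.

\begin{defi}
A \emph{marked floor diagram} with Newton polygon $\Delta_{a,b,n}$, or simply a \emph{diagram}, is a connected oriented graph $\D$ with $a$ vertices called \emph{floors}, $an+b$ sources and $b$ sinks, together with:
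\begin{enumerate}
\item a weight $\omega(e)\in\Z_{>0}$ on each edge, equal to $1$ on the ends, such that at every floor the incoming weight exceeds the outgoing weight by $n$;
\item a total order on the set of all floors and edges, in which an edge comes after the floor it leaves and before the floor it enters.
\end{enumerate}
Its \emph{genus} is its first Betti number, so a diagram of genus $g$ has $a-1+g$ bounded edges.
\end{defi}

Diagrams are taken up to isomorphism. A diagram is therefore just an ordered list of floors and edges, recording the weight and the adjacent floors of each edge, and no symmetry factors will occur. Put $[w]=(q^{w/2}-q^{-w/2})/(q^{1/2}-q^{-1/2})$.

\begin{thm}[{\cite[Theorem 4.3]{BG16a}}]\label{thm:fd}
One has
\[
G_{\Delta_{a,b,n}}(g)=\sum_{\D}\ \prod_{e}\,[\omega(e)]^2 ,
\]
where $\D$ ranges over the diagrams of genus $g$ with Newton polygon $\Delta_{a,b,n}$, and $e$ over the edges of $\D$.
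\end{thm}

\subsection{Gaps}
Draw a diagram with its total order increasing upwards, as in Figure \ref{fig:core}. The place of an edge in the order is shown by a \emph{mark} on that edge. The floors cut the picture into horizontal strips, which we call \emph{gaps}. For $0\le k\le a$, gap $k$ is the one with exactly $k$ floors above it. Gaps $0$ and $a$ are \emph{outer}, and the others are \emph{inner}.

An edge $e$ crosses an interval of consecutive gaps, one of which contains its mark. We say that $e$ \emph{bypasses} the floors lying between these gaps, and we denote by $\ell(e)$ the number of such floors. Thus $e$ crosses $\ell(e)+1$ gaps. The edges crossing gap $0$ are the sinks, and those crossing gap $a$ are the sources. The conditions on the number of ends and on the weights at the floors are therefore equivalent to
\begin{equation}\label{eq:flow}
\sum_{e\text{ crosses gap }k}\omega(e)=b+kn\qquad\text{for }k=0,\dots,a .
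\end{equation}

\section{Codegrees}\label{sec:codeg}

\subsection{The codegree of a diagram}
The term of $\D$ in Theorem \ref{thm:fd} has non-negative coefficients, leading coefficient $1$, and degree $\sum_e(\omega(e)-1)$. Accordingly we set $\codeg(\D)=\iota-g-\sum_e(\omega(e)-1)$.

\begin{lemma}\label{lem:codeg}
One has $\codeg(\D)=\sum_e\omega(e)\ell(e)$.
\end{lemma}
\begin{proof}
Adding the equations \eqref{eq:flow} gives
\[
\sum_e\omega(e)(\ell(e)+1)=\iota+(a-1)+(an+2b).
\]
Now subtract the number of edges, which is $(a-1+g)+(an+2b)$, from both sides.
\end{proof}

The following estimate will give the exact degrees in both theorems.

\begin{lemma}\label{lem:lower}
If $a\ge2$ and $b+(a-1)n>i$, then
\[
\coef{i}{G_{\Delta_{a,b,n}}(g)}\ge\binom{an+b}{i}\binom{\iota-i}{g}.
\]
\end{lemma}
\begin{proof}
Consider the diagrams in which all sources are marked in gap $a$, exactly $i$ of them bypass the lowest floor, and no other bypassing occurs. They have codegree $i$, so each contributes $1$ to the left-hand side. Every other diagram contributes a non-negative amount.

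There are $\binom{an+b}{i}$ choices for these $i$ sources. By \eqref{eq:flow}, the bounded edges in gap $k$, taken in their order, form a composition of $b+kn$ if $0<k<a-1$, and of $b+(a-1)n-i$ if $k=a-1$. A composition of $L\ge1$ is a choice of cuts among $L-1$ places. There are $\iota-i$ places in all, and the genus is the number of cuts.
\end{proof}

\subsection{Colored diagrams}
Put $x=q^{-1}$, so that $[w]^2=q^{w-1}(1-x^w)^2/(1-x)^2$. Ends have weight $1$, so Theorem \ref{thm:fd} and Lemma \ref{lem:codeg} give
\begin{equation}\label{eq:series}
\sum_{i\ge0}\coef{i}{G_{\Delta_{a,b,n}}(g)}x^i
=(1-x)^{2-2a-2g}\sum_{\D}x^{\sum_e\omega(e)\ell(e)}
\prod_{e\text{ bounded}}\left(1-2x^{\omega(e)}+x^{2\omega(e)}\right).
\end{equation}
We expand the product, and record by a color the term chosen in each factor.

\begin{defi}
A \emph{colored diagram} is a diagram with a color $\eps(e)\in\{0,1,2\}$ on each edge, all ends having color $0$. The \emph{cost} of an edge is $\omega(e)(\ell(e)+\eps(e))$. The edge is \emph{free} if its cost is $0$, and \emph{costly} otherwise. The cost of the diagram is the sum of the costs of its edges, and its \emph{coefficient} is $\sigma=(-2)^{\#\{e\,:\,\eps(e)=1\}}$.
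\end{defi}

Let $N_j$ be the sum of the coefficients of all colored diagrams of genus $g$ and cost $j$ with Newton polygon $\Delta_{a,b,n}$. The sum over $\D$ in \eqref{eq:series} equals $\sum_jN_jx^j$, hence
\begin{equation}\label{eq:GN}
\coef{i}{G_{\Delta_{a,b,n}}(g)}=\sum_{j=0}^i(-1)^{i-j}\binom{2-2a-2g}{i-j}N_j .
\end{equation}
The factor in front of $N_j$ is a polynomial in $a$ of degree $i-j$, so it remains to study $N_j$.

Three facts follow at once from the definition. A free edge crosses only one gap. In a diagram of cost $j$, the costly edges have total weight at most $j$. In such a diagram, at most $j$ floors are bypassed.

\section{Polynomiality}\label{sec:poly}

\subsection{Cores}
Consider a colored diagram of cost $j<a$, and let $\nu\le j$ be the number of its bypassed floors. We call the other floors \emph{joints}. There are $a-\nu\ge1$ of them, and they cut the diagram into \emph{blocks}, which we number $0,1,\dots,a-\nu$ from the top. Each gap and each edge lies in exactly one block. The sinks lie in the first block and the sources in the last one. A block is \emph{trivial} if it consists of a single free bounded edge. Let
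\[
0=k_0<k_1<\dots<k_r<k_{r+1}=a-\nu
\]
be the indices of the non-trivial blocks. We call them the \emph{positions}.

\begin{defi}
The \emph{core} of the colored diagram is obtained by contracting each trivial block, deleting the free ends, and erasing the weights of the remaining free edges. The total order, the colors and the weights of the costly edges are kept.
\end{defi}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (-.25,5)--(-.25,5.9) (.25,5)--(.25,5.9) (0,4)--(0,5)
      (-.25,3)--(-.25,4) (.25,3)--(.25,4) (0,2)--(0,3)
      (-.25,1)--(-.25,2) (-.25,.1)--(-.25,1);
\draw[very thick] (.5,.1)--(.5,2);
\foreach \y in {2,3,4,5} {\draw[fill=white] (0,\y) ellipse (.65 and .17);}
\draw[fill=white] (-.4,1) ellipse (.65 and .17);
\foreach \u/\v in {-.25/5.45,.25/5.7,0/4.5,-.25/3.38,.25/3.62,0/2.5,-.25/1.5,-.25/.6,.5/.35}
  {\fill (\u,\v) circle (.06);}
\node at (.28,4.5) {\small $2$};
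\node at (.28,2.5) {\small $2$};
\foreach \k in {0,...,5} {\node at (-2,5.5-\k) {\small gap $\k$};}
\draw[->] (1.7,3)--(3.1,3);
\begin{scope}[xshift=5cm]
\draw (-.25,3)--(-.25,4) (.25,3)--(.25,4) (-.25,2)--(-.25,3);
\draw[very thick] (.5,1.1)--(.5,3);
\foreach \y in {3,4} {\draw[fill=white] (0,\y) ellipse (.65 and .17);}
\draw[fill=white] (-.4,2) ellipse (.65 and .17);
\foreach \u/\v in {-.25/3.38,.25/3.62,-.25/2.5,.5/1.35} {\fill (\u,\v) circle (.06);}
\node at (1.4,4.5) {\small $B_0$};
\node at (1.4,3.5) {\small $B_1$};
\node at (1.4,2) {\small $B_2$};
\end{scope}
\end{tikzpicture}
\caption{A diagram of genus $1$ and cost $1$ with Newton polygon $\Delta_{5,2,0}$, and its core. All colors are $0$, unlabeled edges on the left have weight $1$, and the thick source is the only costly edge. Here $\nu=1$ and $(k_0,k_1,k_2)=(0,2,4)$.}
\label{fig:core}
\end{figure}

The core is connected. It has the same genus, cost, coefficient and number $\nu$ as the diagram, and it has $r+2$ blocks $B_0,\dots,B_{r+1}$. Let $\mathcal C_{j,g}$ be the set of all cores of genus $g$ and cost $j$, coming from any polygon $\Delta_{a,b,n}$ with $a>j$. For a gap $\gamma$ of a core, we denote by
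\begin{itemize}
\item $\nu_\gamma$ the number of bypassed floors above $\gamma$;
\item $c_\gamma$ the total weight of the costly edges crossing $\gamma$;
\item $p_\gamma$ the number of free edges in $\gamma$, if $\gamma$ is inner;
\item $m_\gamma$ the number of marks in $\gamma$, if $\gamma$ is outer.
\end{itemize}
A block $B_t$ with $1\le t\le r$ is \emph{full} if each of its gaps contains a free edge.

\begin{lemma}\label{lem:core}
The set $\mathcal C_{j,g}$ is finite. Each of its elements has at most $g$ full blocks, and satisfies
\begin{equation}\label{eq:bound}
\sum_{\gamma\text{ inner}}\max(p_\gamma-1,0)+\sum_{\gamma\text{ outer}}m_\gamma\le g+j .
\end{equation}
\end{lemma}
\begin{proof}
The free edges of an inner gap are parallel, so the first sum is at most $g$. The marks in the outer gaps belong to costly ends, so the second sum is at most $j$.

A full block contains a path of free edges through all its floors. Since it is not trivial, it contains a further bounded edge, and hence a cycle. Distinct blocks share no edge, so at most $g$ blocks are full.

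Every inner gap is crossed by some edge, so a block $B_t$ with $1\le t\le r$ that is not full contains a costly edge. Thus $r\le g+j$, and a core has $\nu+r+1\le g+2j+1$ floors. Its genus is $g$, it has at most $j$ ends, and its weights are at most $j$. This leaves finitely many possibilities.
\end{proof}

Let $L\in\Z$. If $\gamma$ is inner, let $W_\gamma(L)$ be the number of $p_\gamma$-tuples of positive integers with sum $L$. If $\gamma$ is outer, let $W_\gamma(L)$ be the number of ways to insert $L$ identical marks into a list of $m_\gamma$ marks, which is $0$ if $L<0$. For $L\ge1$, the function $W_\gamma$ is a polynomial:
\begin{equation}\label{eq:W}
W_\gamma(L)=
\begin{cases}
\binom{L-1}{p_\gamma-1}&\text{if $\gamma$ is inner and $p_\gamma\ge1$,}\\[2pt]
0&\text{if $\gamma$ is inner and $p_\gamma=0$,}\\[2pt]
\binom{L+m_\gamma}{m_\gamma}&\text{if $\gamma$ is outer.}
\end{cases}
\end{equation}
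By \eqref{eq:bound}, the degrees of those polynomials $W_\gamma$ that are non-zero add up to at most $g+j$.

\begin{prop}\label{prop:formula}
If $a>j$, then
\begin{equation}\label{eq:formula}
N_j=\sum_{\Gamma\in\mathcal C_{j,g}}\sigma(\Gamma)
\sum_{0=k_0<k_1<\dots<k_{r+1}=a-\nu}\ \
\prod_{t=0}^{r+1}\ \prod_{\gamma\subset B_t}
W_\gamma\bigl(b+n(k_t+\nu_\gamma)-c_\gamma\bigr).
\end{equation}
\end{prop}
\begin{proof}
We count the colored diagrams with a given core $\Gamma$ and given positions. To recover such a diagram, first insert a chain of $k_t-k_{t-1}-1$ trivial blocks between $B_{t-1}$ and $B_t$, for each $t=1,\dots,r+1$. The result is a connected graph of genus $g$ with $a$ floors. A gap $\gamma$ of $B_t$ now has $k_t$ joints and $\nu_\gamma$ bypassed floors above it, so it has become gap $k_t+\nu_\gamma$.

It remains to give weights to the free bounded edges and to insert the free ends, and the only constraint is \eqref{eq:flow}. A free edge crosses one gap, so the choices in different gaps are independent. In a trivial block there is exactly one choice, because $b+kn\ge1$ for $k\ge1$. In a gap $\gamma$ of $B_t$, the free edges must have total weight $L=b+n(k_t+\nu_\gamma)-c_\gamma$, and this can be achieved in $W_\gamma(L)$ ways. Distinct choices give distinct colored diagrams, each with core $\Gamma$ and the given positions.
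\end{proof}

\begin{exa}\label{exa:small}
The only core of genus $1$ and cost $0$ has two floors joined by two free edges. It gives $N_0=\sum_{0<k<a}(b+nk-1)=\iota$.

Now let $g=0$ and $a,b>1$. Then $N_0=1$. A core that contributes to $N_1$ has two floors joined by a free edge, and one end bypassing one of them. Suppose this end is a source. Its mark is either in the outer gap, or in one of two places in the inner gap, and these three cores contribute $an+b$, $1$ and $1$. A sink likewise gives $b$, $1$ and $1$. Hence $N_1=an+2b+4$, and \eqref{eq:GN} gives
\[
P_{1,0}=2(a-1)+N_1=(n+2)a+2b+2,
\]
in agreement with \cite[Section 1.3]{BJP22}.
\end{exa}

\subsection{Proof of Theorem \ref{thm:main}}
Let $a,b>i$ and $j\le i$, and fix a core $\Gamma\in\mathcal C_{j,g}$. Since $c_\gamma\le j<b$, all arguments of the functions $W_\gamma$ in \eqref{eq:formula} are positive, so \eqref{eq:W} applies. If some $p_\gamma$ is zero, then $\Gamma$ contributes nothing. Otherwise the blocks $B_1,\dots,B_r$ are all full, so $r\le g$ by Lemma \ref{lem:core}. The summand is then a polynomial in $b,n,k_1,\dots,k_{r+1}$. It has degree at most $g+j$ in $b$, degree at most $g+j$ in $n$, and total degree at most $g+j$ in $k_1,\dots,k_{r+1}$.

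We sum over $k_1$, then over $k_2$, and so on up to $k_r$. The polynomials $\binom{k-1}{d}$, $d\ge0$, form a basis of $\Q[k]$, and
\begin{equation}\label{eq:sum}
\sum_{0<k<k'}\binom{k-1}{d}=\binom{k'-1}{d+1}\qquad\text{for every integer }k'\ge1 .
\end{equation}
So each summation yields a polynomial in the remaining variables. It raises the total degree in the $k_t$ by at most $1$, and it does not raise the degrees in $b$ and $n$. After $r\le g$ summations we substitute $k_{r+1}=a-\nu\ge1$.

Since $\mathcal C_{j,g}$ is finite, $N_j$ is a polynomial for $a,b>i$, of degree at most $j+2g$ in $a$ and at most $j+g$ in each of $b$ and $n$. By \eqref{eq:GN}, the polynomial $P_{i,g}$ exists, and it has degree at most $i+2g$ in $a$ and at most $i+g$ in each of $b$ and $n$.

Now fix two of the three variables, subject to $a>\max(i,1)$, $b>i$ and $n\ge1$, and let the third tend to infinity. The lower bound of Lemma \ref{lem:lower} has order $a^{i+2g}$, $b^{i+g}$ or $n^{i+g}$ respectively. So the three degree bounds are attained.

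The same lemma shows that $P_{i,g}(a,b,0)$ has degree $i+g$ in $b$. Exchanging the two coordinates of the plane preserves the tropical count and maps $\Delta_{a,b,0}$ to $\Delta_{b,a,0}$. Hence $P_{i,g}(a,b,0)$ is symmetric, and its degree in $a$ is also $i+g$. \qed

\subsection{Proof of Theorem \ref{thm:fixed}}
Here $b\ge0$ and $n\ge1$ are fixed, and some arguments of the functions $W_\gamma$ in \eqref{eq:formula} may be non-positive. We show that this happens only for small positions. Let $j\le i$ and $\Gamma\in\mathcal C_{j,g}$, and put $K=j+2-\nu$. We claim that every gap $\gamma$ of $\Gamma$ satisfies
\begin{equation}\label{eq:positive}
b+n(k+\nu_\gamma)-c_\gamma\ge1\qquad\text{for all }k\ge K .
\end{equation}

Let $\delta=1$ if there is a bypassed floor immediately above $\gamma$, and $\delta=0$ otherwise. Then $\nu_\gamma\ge\delta$. Write the cost of $\Gamma$ as a sum over costly edges,
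\[
j=\sum_e\omega(e)\eps(e)+\sum_{v\text{ floor}}\ \sum_{e\text{ bypasses }v}\omega(e).
\]
A costly edge crossing $\gamma$ has a non-zero color or bypasses a floor bordering $\gamma$. So the colors and the floors bordering $\gamma$ contribute at least $c_\gamma$. There are at least $\nu-1-\delta$ other bypassed floors, and each contributes at least $1$. Hence
\[
c_\gamma\le j-\nu+1+\delta<K+\delta\le b+n(k+\nu_\gamma),
\]
which proves \eqref{eq:positive}.

Let $Q_t(k_t)$ be the product over $\gamma\subset B_t$ in \eqref{eq:formula}. The contribution of $\Gamma$ to $N_j$ is $\sigma(\Gamma)\,Q_0(0)\,S_{r+1}(a-\nu)$, where
\[
S_1=Q_1\qquad\text{and}\qquad S_{t+1}(k')=Q_{t+1}(k')\sum_{0<k<k'}S_t(k).
\]
By \eqref{eq:W} and \eqref{eq:positive}, each $Q_t$ is a polynomial for $k\ge K$, and the degrees of the non-zero ones add up to at most $g+j$. If $1\le t\le r$ and $B_t$ is not full, then this polynomial is zero.

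If $S_t$ is a polynomial for $k\ge K$, then by \eqref{eq:sum} its partial sum is a polynomial for $k'\ge K$, because the values at $k<K$ only add a constant. If $B_t$ is full, the summation raises the degree by at most $1$. If $B_t$ is not full, the partial sum is constant for $k'\ge K$. At most $g$ blocks are full, so by induction $S_{r+1}$ is a polynomial of degree at most $j+2g$ for $k\ge K$.

The condition $a-\nu\ge K$ reads $a\ge j+2$. By Proposition \ref{prop:formula} and \eqref{eq:GN}, the coefficient $\coef{i}{G_{\Delta_{a,b,n}}(g)}$ is therefore a polynomial of degree at most $i+2g$ for $a\ge i+2$. Lemma \ref{lem:lower} shows that its degree is exactly $i+2g$. \qed

\end{document}
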